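\documentclass[11pt]{article}
\usepackage[colorlinks=false]{hyperref}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\title{On the metric dimension of Cartesian powers\\ with and without feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gsn}{G^{\square n}}
\newcommand{\abs}[1]{\left\lvert {#1}\right\rvert}
\newcommand{\sset}[1]{\left\{#1\right\}}
\newcommand{\from}{\colon}

\begin{document}

\maketitle

\begin{abstract}
Jiang and Polyanskii conjectured that the $n$th Cartesian power of every connected graph on $q\ge2$ vertices has metric dimension $(2+o(1))n/\log_q n$. We disprove this conjecture: for infinitely many bipartite graphs the metric dimension exceeds $2.2\,n/\log_q n$ for all large $n$. We show that the correct base of the logarithm is a packing exponent $\rho(G)\ge q$, for a class of graphs that contains these counterexamples and all vertex-transitive graphs. We also show that a single instance of feedback removes the obstruction. For every connected graph, $(2+o(1))n/\log_q n$ distance queries asked in two rounds locate any vertex.
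\end{abstract}

\section{Introduction}

A set $S$ of vertices \emph{resolves} a graph if no two vertices have the same vector of distances to $S$. The least size of such a set is the \emph{metric dimension}. Throughout, $G$ is a fixed connected graph with vertex set $V$ of size $q\ge2$, distance function $d$ and diameter $D$. Its \emph{Cartesian power} $\gsn$ has vertex set $V^n$ and distance $d(x,s)=\sum_i d(x_i,s_i)$. We write $m(G,n)$ for the metric dimension of $\gsn$.

One may regard the coordinates of an unknown vertex $x$ as $n$ users of an adder channel. A query $s$ makes user $i$ send $d(x_i,s_i)$, and the receiver sees the sum. A resolving set is then a zero-error code \emph{without feedback}. If later queries may depend on earlier answers, we speak of a strategy \emph{with feedback}.

The case $G=K_2$ is the coin weighing problem. There the lower bound of Erd\H{o}s and R\'enyi~\cite{ER} and the constructions of Lindstr\"om~\cite{L65} and of Cantor and Mills~\cite{CM} give $m(K_2,n)=(2+o(1))n/\log_2n$. The case $G=K_q$ is the static Mastermind game, studied by Chv\'atal~\cite{Ch} and by Kabatiansky and Lebedev~\cite{KL}. Powers of paths were considered by Seb\H{o} and Tannier~\cite{ST}, and general products by C\'aceres et al.~\cite{C+}. We refer to Martinsson~\cite{Ma} for strategies with feedback in such games.

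The best bounds for general $G$ that we know of are the following. Let $r(G)$ be the least $r$ for which there are integers $w_s$, with $\sum_{s\in V}w_s=0$, such that the $q$ numbers $\sum_s w_sd(v,s)$, $v\in V$, are distinct and lie in an arithmetic progression of $r$ terms.

\begin{theorem}[Sections 2 and 3 of Jiang and Polyanskii~\cite{JP}]\label{known}
For every connected graph $G$ on $q\ge2$ vertices,
\[
(2-o(1))\frac{n}{\log_q n}\le m(G,n)\le(2+o(1))\frac{n}{\log_{r(G)}n}.
\]
\end{theorem}

The bounds agree for complete graphs, paths, cycles and complete bipartite graphs. A computer search in \cite{JP} found a single graph on at most $8$ vertices with $r(G)>q$, namely $K_6\setminus K_3$. Jiang and Polyanskii proposed that the lower bound is always the truth.

\begin{conjecture}[Conjecture 1 of \cite{JP}]\label{conj}
Every connected graph $G$ on $q\ge2$ vertices satisfies $m(G,n)=(2+o(1))n/\log_qn$.
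\end{conjecture}

\begin{remark}
Conjecture 2 of \cite{JP} extends this statement to integer matrices in place of distance matrices. That extension fails for a simple reason. The sets $\sset{0,1,3}$ and $\sset{0,1,2,3}$ have the same differences, so the matrix with rows $(0,0),(0,1),(0,3)$ needs exactly as many queries as the one with the extra row $(0,2)$. Graphs admit no such pattern: $d(\cdot,v)$ has its only zero at $v$, so the rows of a distance matrix are in convex position.
\end{remark}

We show in Section~\ref{counter} that Conjecture~\ref{conj} is false. Our argument has a parallel in the work of Jiang, Polyanskii and Vorobyev~\cite{JPV} on the two-user union channel. They decide whether a counting bound is attained by expressing two competing entropies through one parameter, the probability $\theta$ that two symbols are equal. We make a comparison of the same kind, with the difference of two symbols in place of their union. Let $H_b$ be the binary entropy function. There are about $2^{H_b((1-\theta)/2)\ell}$ binary words of length $\ell$ and weight $(1-\theta)\ell/2$, and any two of them agree in a fraction at least $\theta$ of the positions. The next lemma, proved in Appendix~\ref{app-diff}, produces all their differences from about $2^{(1-\theta/2)\ell}$ words, which is exponentially fewer when $\theta$ is small.

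\begin{lemma}\label{differences}
Fix $\theta\in(0,1)$. For every large $\ell$ there is a set $U\subseteq\sset{0,1}^\ell$ with $\abs{U}\le\sqrt{8\ell}\,2^{(1-\theta/2)\ell}$ and the following property. Whenever $y,y'\in\sset{0,1}^\ell$ agree in at least $\theta\ell$ positions, there are $x,x'\in U$ with $x-x'=y-y'$ in $\Z^\ell$.
\end{lemma}

Thus $U$ is a sparse difference basis, in the spirit of R\'edei and R\'enyi~\cite{RR}. It is not a graph, and joining its points by shortest paths costs too many vertices. We get around this by taking a large power of $U$ and adding the paths in only one coordinate at a time.

In Section~\ref{nofeedback} we determine what replaces Conjecture~\ref{conj}. We define two packing exponents $q\le\rho(G)\le\rho_0(G)$ and prove that they can take the places of $q$ and $r(G)$ in Theorem~\ref{known}. They coincide when $G$ is \emph{balanced}, which means that $\sum_su_sd(\cdot,s)$ is a constant function for some rational weights $u_s$ with $\sum_su_s=1$. Vertex-transitive graphs are balanced (take equal weights). So is any graph with two vertices such that every vertex lies on a shortest path between them.

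Section~\ref{feedback} uses an idea from \cite{JPV}: the receiver need not decode at once, provided its uncertainty set stays small enough to be cleared cheaply with feedback. We obtain a two-round strategy with the conjectured number of queries for every graph. Hence feedback can lower the leading constant.

Table~\ref{summary} collects the results, with the new ones in bold. Our counterexamples are large, and we do not decide the case $K_6\setminus K_3$, which is singled out in \cite{JP}. We return to it in Section~\ref{open}.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
\hline
Graph $G$ & Without feedback & Two rounds\\ \hline
$r(G)=q$ & $2$ & $\le2$\\
Balanced & $\boldsymbol{2\log_q\rho(G)}$ & $\boldsymbol{\le2}$\\
Graphs of Theorem~\ref{main} & $\boldsymbol{>2.2}$ & $\boldsymbol{\le2}$\\
$K_6\setminus K_3$ & $[2,\,2.173]$ & $\boldsymbol{\le2}$\\
Arbitrary & $\boldsymbol{[2\log_q\rho(G),\,2\log_q\rho_0(G)]}$ & $\boldsymbol{\le2}$\\ \hline
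\end{tabular}
\caption{Asymptotic number of queries, in units of $n/\log_qn$.}\label{summary}
\end{table}

\section{Metric dimension without feedback}\label{nofeedback}

From now on, logarithms without a subscript are binary. Implied constants may depend on $G$ and on other fixed data, but not on $n$.

\begin{definition}
A function $f\from V\to\Z$ is \emph{linear} if $f=c+\sum_sw_sd(\cdot,s)$ with rational $c$ and $w_s$. It is \emph{zero-sum} if the coefficients can be chosen with $\sum_sw_s=0$.

A \emph{$(k,N,L)$-hash} is a function $F(x)=f_1(x_1)+\dots+f_k(x_k)$ on $V^k$, with every $f_i$ linear, such that each residue class modulo $N$ contains $F(x)$ for at most $L$ points $x$. The hash is zero-sum if every $f_i$ is.

Let $\rho(G)$ be the infimum of $N^{1/k}$ over all $(k,N,1)$-hashes. Let $\rho_0(G)$ be the same infimum over the zero-sum ones.
\end{definition}

To construct zero-sum hashes we fix $s_0\in V$ and put
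\begin{equation}\label{phi}
\phi(v):=\bigl(d(v,s)-d(v,s_0)\bigr)_{s\in V}\in\Z^q,\qquad \Phi(x):=(\phi(x_1),\dots,\phi(x_k))\in\Z^{qk}.
\end{equation}
Each coordinate of $\phi$ is a zero-sum function with values in $[-D,D]$. The map $\phi$ is injective, because for $u\ne v$ the quantity $d(u,s)-d(v,s)$ is negative at $s=u$ and positive at $s=v$.

\begin{lemma}\label{prime}
Let $\Delta\subset\Z^m$ be a finite set of vectors with entries in $[-B,B]$, where $B\ge1$ is an integer. There are a prime $N\le2\max(\abs{\Delta},B)$ and a vector $\lambda\in\Z^m$ such that $N\nmid\lambda\cdot\delta$ for all nonzero $\delta\in\Delta$.
\end{lemma}

\begin{proof}
By Bertrand's postulate we may take $N>\max(\abs{\Delta},B)$. Each nonzero $\delta\in\Delta$ is then nonzero modulo $N$. A uniformly random $\lambda\in\F_N^m$ is orthogonal to it with probability $1/N$, and the union bound finishes the proof.
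\end{proof}

The next lemma turns a hash of fixed length into a set of queries. The alternating sums in its proof are due to Lindstr\"om~\cite{L71} and were adapted to graphs in \cite[Section 2]{JP}. What we add is the use of blocks, residues and lists.

\begin{lemma}\label{amplify}
Fix a zero-sum $(k,N,L)$-hash with $N\ge2$ that is not a constant function. There is a set of at most
\[
(2+o(1))\frac{\log N}{k}\cdot\frac{n}{\log n}
\]
vertices of $\gsn$ such that every vector of distances to this set belongs to at most $L^{\lceil n/k\rceil}$ vertices.
\end{lemma}

\begin{proof}
By appending fewer than $k$ known coordinates, we may assume that $k$ divides $n$. Choose a positive integer $\kappa$ and vectors $w_1,\dots,w_k\in\Z^V$, each with coordinate sum zero, such that $\kappa f_i-\sum_sw_i(s)d(\cdot,s)$ is constant for every $i$. Put $C:=\max_i\|w_i\|_1\ge2$.

Identify an integer $j\ge0$ with the set of positions of the ones in its binary expansion, and let $\nu(j)$ be the size of this set. Let $b_j$ be the number of integers $l\ge0$ with $CN^l\le2^{\nu(j)}$. Then $b_0=0$ and $b_j\ge(\nu(j)-\log C)/\log N$. All but $o(m)$ of the integers $j<m$ have $\nu(j)=(\frac12+o(1))\log m$. Hence the least $m$ with $\sum_{j<m}b_j\ge n/k$ obeys the bound in the lemma.

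Cut the coordinates into $n/k$ blocks of length $k$. Distribute the blocks among groups $j=1,\dots,m-1$, with at most $b_j$ blocks in group $j$. Denote the restrictions of $x$ to the blocks of group $j$ by $x^{(j,0)},x^{(j,1)},\dots$. If coordinate $i$ is the $p$th coordinate of the block $(j,l)$, put $\omega_i:=N^lw_p$, so that $\|\omega_i\|_1\le2^{\nu(j)}$.

For such a coordinate $i$ we choose a map $\sigma_i$ from the subsets of $j$ to $V$ with
\begin{equation}\label{sigma}
\sum_{c\subseteq j}(-1)^{\abs{j\setminus c}}d(\cdot,\sigma_i(c))=\sum_{s\in V}\omega_i(s)\,d(\cdot,s).
\end{equation}
This is possible because each sign occurs $2^{\nu(j)-1}$ times on the left, while the positive and negative parts of $\omega_i$ have the same total, at most $2^{\nu(j)-1}$. The unused subsets are equally many for the two signs, and we send them all to $s_0$. For $c=0,\dots,m-1$, let the query $s^c$ have $i$th coordinate $\sigma_i(c\cap j)$, where $j$ is the group of $i$.

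Fix $j\ge1$ and consider $\sum_{c\subseteq j}(-1)^{\abs{j\setminus c}}d(x,s^c)$. A coordinate in a group $j'<j$ contributes zero: the set $j\setminus j'$ is nonempty, and toggling one of its elements in $c$ changes the sign without changing $c\cap j'$. By \eqref{sigma}, group $j$ contributes a known constant plus
\begin{equation}\label{digits}
\kappa\sum_lN^lF\bigl(x^{(j,l)}\bigr).
\end{equation}
So the distances and the blocks of the groups $j'>j$ determine \eqref{digits}. Together with $x^{(j,0)},\dots,x^{(j,l-1)}$, this determines $F(x^{(j,l)})$ modulo $N$, which leaves at most $L$ choices for $x^{(j,l)}$. Going through the blocks with $j$ decreasing and $l$ increasing, we find at most $L^{n/k}$ vertices with the given distances.
\end{proof}

\begin{theorem}\label{formula}
For every connected graph $G$ on $q\ge2$ vertices,
\[
q\le\rho(G)\le\rho_0(G)\le\min\bigl(r(G),\,q^2-q+1\bigr)
\]
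and
\[
\left(2-O\left(\frac{\log\log n}{\log n}\right)\right)\frac{n}{\log_{\rho(G)}n}\le m(G,n)\le(2+o(1))\frac{n}{\log_{\rho_0(G)}n}.
\]
If $G$ is balanced, then $\rho(G)=\rho_0(G)$, and so $m(G,n)=(2+o(1))n/\log_{\rho(G)}n$.
\end{theorem}

\begin{proof}
Every $(k,N,1)$-hash has $N\ge q^k$. Rescaling the progression in the definition of $r(G)$ gives a zero-sum $(1,r(G),1)$-hash. The set of differences $\Phi(x)-\Phi(x')$ has at most $(q^2-q+1)^k$ elements, with entries in $[-2D,2D]$. For large $k$, Lemma~\ref{prime} therefore gives a zero-sum $(k,N,1)$-hash $\lambda\cdot\Phi$ with $N\le2(q^2-q+1)^k$. This proves the first chain of inequalities.

If $G$ is balanced, we can subtract a multiple of the weights $u_s$ from the coefficients of any linear function and make their sum zero. Thus $\rho(G)=\rho_0(G)$ in this case. The upper bound on $m(G,n)$ is Lemma~\ref{amplify} with $L=1$ and $N^{1/k}$ arbitrarily close to $\rho_0(G)$.

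For the lower bound we turn a resolving set $\sset{s^1,\dots,s^m}$ into a hash of length $n$. Let $A$ be the $m\times qn$ matrix with entry $d(v,s^p_i)$ in row $p$ and column $(i,v)$. Let $e(x)\in\sset{0,1}^{qn}$ be the indicator vector of $\sset{(i,x_i):1\le i\le n}$. Then $Ae(x)$ is the distance vector of $x$. We estimate the size of
\[
\Delta:=\sset{Ae(x)-Ae(x'):x,x'\in V^n}\subset\Z^m.
\]
Put $\tau:=2n/m$ and $Q:=I+\tau AA^{\mathsf T}$. The eigenvalues of $A^{\mathsf T}Q^{-1}A$ have the form $\mu/(1+\tau\mu)$ with $\mu\ge0$, so they are at most $1/\tau$. Since $\|e(x)-e(x')\|_2^2\le2n$, every $\delta\in\Delta$ satisfies $\delta^{\mathsf T}Q^{-1}\delta\le m$.

As $Q^{-1}\preceq I$, the unit cubes centered at the points of $\Delta$ lie in the ellipsoid $\sset{y:y^{\mathsf T}Q^{-1}y\le9m/4}$. A ball of radius $R$ in $m$ dimensions has volume at most $(2\pi eR^2/m)^{m/2}$. Moreover $\det Q\le(\operatorname{tr}Q/m)^m$ and $\operatorname{tr}AA^{\mathsf T}\le mqnD^2$. Therefore
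\[
\abs{\Delta}\le\left(\frac{9\pi e}{2}\left(1+\frac{2qD^2n^2}{m}\right)\right)^{m/2}.
\]
The trivial bound $(nD+1)^m\ge q^n$ gives $n^2/m=O(n\log n)$, so $\abs{\Delta}\le(C'n\log n)^{m/2}$ for a constant $C'$.

For large $n$ we have $\abs{\Delta}\ge q^n\ge nD$. Lemma~\ref{prime} then provides $N\le2\abs{\Delta}$ and $\lambda$ such that $x\mapsto\lambda\cdot Ae(x)$ is injective modulo $N$. This map is an $(n,N,1)$-hash. Hence $\rho(G)^n\le2(C'n\log n)^{m/2}$, and the lower bound follows on taking logarithms.
\end{proof}

\begin{remark}\label{doubly}
A set is \emph{doubly resolving}~\cite{C+} if it distinguishes vertices even when their distance vectors are known only up to an additive constant. The alternating sums in Lemma~\ref{amplify} do not see such a constant. In the lower bound, subtracting the first row of $A$ from all rows makes the resulting hash zero-sum. So for every connected $G$, the smallest doubly resolving set of $\gsn$ has size $(2+o(1))n/\log_{\rho_0(G)}n$.
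\end{remark}

\section{Graphs beyond the counting bound}\label{counter}

By Theorem~\ref{formula}, any graph with $\rho(G)>q$ refutes Conjecture~\ref{conj}. The following construction lets us work with a subset of a graph while paying almost nothing for the other vertices.

\begin{definition}
Let $\Gamma$ be a connected graph, $U$ a nonempty set of its vertices, and $t\ge1$. The graph $\Gamma^t_U$ is the subgraph of $\Gamma^{\square t}$ induced by the vertices with at most one coordinate outside $U$.
\end{definition}

\begin{lemma}\label{sparse}
The graph $\Gamma^t_U$ is connected and has $\abs{U}^t+t(\abs{V(\Gamma)}-\abs{U})\abs{U}^{t-1}$ vertices. The distance in $\Gamma^t_U$ between any $x\in U^t$ and any vertex $s$ equals $\sum_id_\Gamma(x_i,s_i)$.
\end{lemma}

\begin{proof}
The count is immediate, and distances in a subgraph of $\Gamma^{\square t}$ are at least the stated sum. Conversely, start at $x$ and move the coordinates to their targets one after another along shortest paths of $\Gamma$. If $s$ has a coordinate outside $U$, move that one last. At every moment only the moving coordinate can be outside $U$, so the walk stays in $\Gamma^t_U$.
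\end{proof}

We make no claim about the distance between two vertices outside $U^t$, and we will not need one.

\begin{theorem}\label{main}
There are infinitely many connected, bipartite, balanced graphs $G$ with $\rho(G)>q^{1.1}$. For each of them the limit of $m(G,n)\log_qn/n$ exists and is greater than $2.2$.
\end{theorem}

\begin{proof}
Let $\ell$ be a large multiple of $3$, and let $\Gamma$ be the hypercube on $\sset{0,1}^\ell$. Take the set given by Lemma~\ref{differences} for $\theta=1/3$, add the all-zero and all-one words, and call the result $U$. Let $W$ be the set of words of weight $\ell/3$. Two words of $W$ agree in at least $\ell/3$ positions, so
\begin{equation}\label{cover}
W-W\subseteq U-U.
\end{equation}
We have $\log\abs{U}\le(\frac56+o(1))\ell$ and $\log\abs{W}=(H_b(\frac13)+o(1))\ell$. Since $\frac65H_b(\frac13)=1.1019\ldots$, we can fix $\ell$ so that $\log\abs{W}>1.101\log\abs{U}$.

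Let $G:=\Gamma^t_U$. It is a subgraph of a hypercube, hence bipartite. By Lemma~\ref{sparse}, the distances from any vertex to the all-zero and all-one vertices add up to $\ell t$. Thus $G$ is balanced.

We claim that $\rho(G)\ge\abs{W}^t$. The Hamming distance to a fixed binary word is an affine function of the coordinates. By Lemma~\ref{sparse}, every linear function on $G$ therefore agrees on $U^t$ with an affine function on $\Q^{\ell t}$. Consequently a $(k,N,1)$-hash $F$ agrees on $U^{tk}$ with an affine function $\tilde F$ on $\Q^{\ell tk}$.

Take distinct $y,y'\in W^{tk}$. Applying \eqref{cover} in each of the $tk$ blocks, we find $x,x'\in U^{tk}$ with $x-x'=y-y'\ne0$. Then
\[
\tilde F(y)-\tilde F(y')=F(x)-F(x')
\]
is an integer not divisible by $N$. So the values of $\tilde F$ on $W^{tk}$ lie in one coset of $\Z$ and are distinct modulo $N$. This gives $N\ge\abs{W}^{tk}$ and proves the claim.

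On the other hand, Lemma~\ref{sparse} gives $q\le t2^\ell\abs{U}^t$. For every large $t$ we conclude that
\[
\log\rho(G)\ge t\log\abs{W}>1.1\,(t\log\abs{U}+\ell+\log t)\ge1.1\log q.
\]
The statement about $m(G,n)$ now follows from Theorem~\ref{formula}.
\end{proof}

The set $U$ above comes from a random choice. We next give an explicit counterexample. It rests on an inequality that is proved in Appendix~\ref{app-six}.

\begin{lemma}\label{six}
Let $z_1,\dots,z_6$ be complex numbers of modulus $1$ with $z_1z_2z_3=z_4z_5z_6$. Put $\alpha:=z_1+z_2+z_3$ and $\beta:=z_4+z_5+z_6$. Then $\abs{\alpha-\beta}^2\le7\abs{\alpha+\beta}^2+6$.
\end{lemma}

We use it as a certificate in the positive definite method of Delsarte~\cite{De} and Lov\'asz~\cite{Lo}.

\begin{lemma}\label{fourier}
Suppose that each of $g_1,\dots,g_k\from\sset{1,\dots,6}\to\Z$ satisfies
\begin{equation}\label{relation}
g(1)+g(2)+g(3)=g(4)+g(5)+g(6).
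\end{equation}
If $x\mapsto\sum_ig_i(x_i)$ is injective modulo $N$ on $\sset{1,\dots,6}^k$, then $N\ge(43/7)^k$.
\end{lemma}

\begin{proof}
For $z=(z_1,\dots,z_6)$ with entries of modulus $1$, and $\alpha,\beta$ as above, define
\[
P(z):=\frac1{42}\Bigl(7\abs{\alpha+\beta}^2-\abs{\alpha-\beta}^2+\sum_u\abs{z_u}^2\Bigr)=\sum_{u,v}K(u,v)z_u\bar z_v.
\]
The diagonal coefficients are $K(u,u)=1/6$, and $P(1,\dots,1)=43/7$.

Let $\zeta$ be a primitive $N$th root of unity, and put $z^{(a,i)}_u:=\zeta^{ag_i(u)}$. By \eqref{relation} and Lemma~\ref{six}, $P(z^{(a,i)})\ge0$ for all $a$ and $i$. Orthogonality of characters and injectivity give
\[
\frac1N\sum_{a=0}^{N-1}\prod_{i=1}^kP\bigl(z^{(a,i)}\bigr)=\sum_{x\in\sset{1,\dots,6}^k}\prod_{i=1}^kK(x_i,x_i)=1.
\]
The term $a=0$ alone contributes $(43/7)^k/N$ to the left side.
\end{proof}

\begin{theorem}\label{wheel}
Let $\Gamma$ be the wheel formed by a $6$-cycle $U$ and a hub adjacent to all of $U$. Then $G=\Gamma^{150}_U$ has $\rho(G)>q$, and so it violates Conjecture~\ref{conj}.
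\end{theorem}

\begin{proof}
Label the cycle $1,4,2,5,3,6$ in order. Every function $d_\Gamma(\cdot,s)$ satisfies \eqref{relation}: both sides equal $4$ if $s\in U$, and both equal $3$ if $s$ is the hub.

Put $t=150$. By Lemma~\ref{sparse}, the restriction to $U^t$ of a linear function $f$ on $G$ has the form $c+\sum_ig_i(x_i)$, where every $g_i$ satisfies \eqref{relation}. We normalize $g_i(1)=0$. Then each value of $g_i$ is a difference of two values of $f$, hence an integer. Lemma~\ref{fourier}, applied to the restriction of a $(k,N,1)$-hash to $U^{tk}$, gives $N\ge(43/7)^{tk}$.

Since $q=6^t(1+t/6)=26\cdot6^t$, we obtain
\[
\frac{\rho(G)}{q}\ge\frac{(43/42)^{150}}{26}>\frac{e^{150/43}}{26}>1.\qedhere
\]
\end{proof}

\section{Locating a vertex with feedback}\label{feedback}

The obstructions of Section~\ref{counter} force some pairs of vertices to be confused, but they do not force large sets of them. Our strategy asks a first round of queries that leaves a small uncertainty set. The answers reveal this set, and the second round is chosen to separate its members.

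The first round comes from the following lemma. Its proof is the rank argument that Zyablov and Pinsker~\cite{ZP} used for list decoding of random linear codes.

\begin{lemma}\label{list}
For every integer $a\ge1$ and $k=a(a+1)$, there is a zero-sum $(k,N,q^a)$-hash with $q^{k+a}<N\le2q^{k+a}$.
\end{lemma}

\begin{proof}
Take a prime $N$ in the stated range. Since $N>2D$, the map $\Phi$ of \eqref{phi} remains injective modulo $N$. Choose $\lambda\in\F_N^{qk}$ uniformly at random, lift it to an integer vector, and put $F:=\lambda\cdot\Phi$.

Given $a+2$ points whose images under $\Phi$ are affinely independent over $\F_N$, the probability that $F$ takes the same residue on all of them is $N^{-(a+1)}$. The expected number of such tuples is less than $q^{k(a+2)-(k+a)(a+1)}=1$. So for some $\lambda$, the image under $\Phi$ of every fiber of $F$ modulo $N$ spans an affine space of dimension at most $a$.

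A point of such a space is determined by at most $a$ suitably chosen coordinates. Each coordinate of $\Phi$ takes at most $q$ values, so every fiber has at most $q^a$ points.
\end{proof}

For the second round we need the Kolmogorov--Rogozin inequality~\cite{Ro} in the following form. If $h$ independent integer-valued random variables each take every value with probability at most $1-\eta$, then their sum takes every value with probability at most $C_0/\sqrt{\eta h}$, where $C_0$ is an absolute constant.

\begin{theorem}\label{two}
For every connected graph $G$ on $q\ge2$ vertices, there is a deterministic two-round strategy that locates every vertex of $\gsn$ with at most $(2+o(1))n/\log_qn$ distance queries.
\end{theorem}

\begin{proof}
Fix $a\ge1$ and $k=a(a+1)$. In the first round we ask the queries that Lemma~\ref{amplify} builds from the hash of Lemma~\ref{list}. Their number is at most
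\[
(2+o(1))\frac{k+a+1}{k}\cdot\frac{n}{\log_qn},
\]
and the set $T$ of vertices consistent with the answers has $\abs{T}\le q^{a\lceil n/k\rceil}$.

Let $x,x'$ differ in $h\ge1$ coordinates, and let $s\in V^n$ be uniformly random. Then $d(x,s)-d(x',s)$ is a sum of $h$ independent integer-valued variables. None of them is constant, so each takes every value with probability at most $1-1/q$. Hence
\[
\Pr\bigl(d(x,s)=d(x',s)\bigr)\le\min\bigl(1-1/q,\;C_0\sqrt{q/h}\bigr).
\]
Put $h_0:=n/\log^3n$, and draw
\[
m_2:=\left\lceil\frac{6\log\abs{T}}{\log n}+\frac{C_1n}{\log^2n}\right\rceil
\]
independent random queries, where $C_1$ is a large constant.

For pairs with $h>h_0$, the probability above is at most $n^{-1/3}$ when $n$ is large. The expected number of such pairs in $T$ that remain unseparated is at most $\binom{\abs{T}}{2}n^{-m_2/3}<1/2$.

For pairs with $h\le h_0$, separation depends only on the positions where $x$ and $x'$ differ and on their values there. There are at most $2(nq^2)^{h_0}=2^{O(n/\log^2n)}$ such patterns, and each survives with probability at most $(1-1/q)^{m_2}$. For large $C_1$, the expected number of surviving patterns is below $1/2$.

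Thus some $m_2$ queries separate all pairs in $T$, and we ask them in the second round. As $m_2\le(6a/k+o(1))n/\log_qn$, the total is at most $(2+O(1/a)+o(1))n/\log_qn$. Since $a$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
For the graphs of Theorem~\ref{main}, every strategy without feedback needs more than $1.1$ times as many queries as this one when $n$ is large.
\end{remark}

\section{Open problems}\label{open}

Theorem~\ref{formula} leaves a gap for graphs that are not balanced, and $K_6\setminus K_3$ is such a graph. Label its vertices of degree $3$ by $1,2,3$ and the others by $4,5,6$. For every vertex $s$,
\[
d(1,s)+d(2,s)+d(3,s)=d(4,s)+d(5,s)+d(6,s)+1.
\]
Hence every zero-sum function satisfies \eqref{relation}, and Lemma~\ref{fourier} gives $\rho_0(K_6\setminus K_3)\ge43/7$. By Remark~\ref{doubly}, doubly resolving sets cannot attain the value in Conjecture~\ref{conj} for this graph. This rules out every construction that decodes from differences of distances, such as the one in \cite{JP}.

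A resolving set differs from a doubly resolving set by only one further integer, which takes $O(n)$ values. We expect that this integer cannot change the leading term, but we have no proof.

\begin{conjecture}
Every connected graph $G$ on at least two vertices satisfies $m(G,n)=(2+o(1))n/\log_{\rho_0(G)}n$. In particular, $K_6\setminus K_3$ also violates Conjecture~\ref{conj}.
\end{conjecture}

By Theorems~\ref{formula} and~\ref{main}, the supremum of $\log_q\rho(G)$ over all connected graphs lies between $1.1$ and $2$. We do not know its value. It would also be interesting to find the smallest graph with $\rho(G)>q$, and to decide whether such a graph can be vertex-transitive.

\appendix

\section{Proof of Lemma~\ref{differences}}\label{app-diff}

\begin{proof}
Put $\varepsilon:=\sqrt{2\ell}\,2^{-\theta\ell/2}$, which is at most $1$ for large $\ell$. Include each word of $\sset{0,1}^\ell$ in $U$ independently with probability $\varepsilon$.

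Fix a nonzero $z\in\sset{-1,0,1}^\ell$ with at least $\theta\ell$ zero entries. A pair of words with $x-x'=z$ is prescribed on the support of $z$ and has an arbitrary common value at each other position. So there are at least $2^{\theta\ell}$ such pairs. No two of them share a word, because first and second members differ on the support of $z$, and either member determines its pair. The probability that $U$ contains none of the pairs is therefore at most
\[
(1-\varepsilon^2)^{2^{\theta\ell}}\le e^{-2\ell}.
\]
Summing over $z$, some difference is missed with probability at most $3^\ell e^{-2\ell}<1/2$.

By Markov's inequality, $\abs{U}$ exceeds $2\varepsilon2^\ell=\sqrt{8\ell}\,2^{(1-\theta/2)\ell}$ with probability at most $1/2$. Hence some $U$ avoids both events. This $U$ is nonempty, so it also represents $z=0$.
\end{proof}

\section{Proof of Lemma~\ref{six}}\label{app-six}

\begin{proof}
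Multiplying all six numbers by a common number of modulus $1$, we may assume $z_1z_2z_3=z_4z_5z_6=1$. Then $z_1,z_2,z_3$ are the roots of $X^3-\alpha X^2+\bar\alpha X-1$. Since $(z_i-z_j)^2=-\abs{z_i-z_j}^2z_iz_j$, the discriminant of this cubic is real and nonpositive. Written out, this is the classical inequality describing the region inside a deltoid:
\[
\abs{\alpha}^4+18\abs{\alpha}^2-27\le8\operatorname{Re}\alpha^3.
\]
The same inequality holds for $\beta$.

Put $S:=\abs{\alpha+\beta}$ and $Y:=S^2+\abs{\alpha-\beta}^2=2(\abs{\alpha}^2+\abs{\beta}^2)$. Then $\abs{\alpha}^4+\abs{\beta}^4\ge Y^2/8$. The identity
\[
4(\alpha^3+\beta^3)=(\alpha+\beta)^3+3(\alpha+\beta)(\alpha-\beta)^2
\]
gives $8\operatorname{Re}(\alpha^3+\beta^3)\le2S^3+6S(Y-S^2)$. Adding the inequalities for $\alpha$ and $\beta$, we obtain
\[
\psi(Y):=\tfrac18Y^2+(9-6S)Y+4S^3-54\le0.
\]

We must show that $Y\le Y_0:=8S^2+6$. With $S$ fixed, the polynomial $\psi$ is increasing on $[Y_0,\infty)$, since its derivative there is at least $2S^2-6S+\frac{21}{2}>0$. Moreover,
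\begin{align*}
2\psi(Y_0)&=16S^4-88S^3+168S^2-72S+9\\
&=\left(4S^2-11S+\tfrac52\right)^2+\left(27S^2-17S+\tfrac{11}{4}\right).
\end{align*}
The last quadratic has discriminant $289-297<0$, so $\psi(Y_0)>0$. Thus $\psi$ is positive on $[Y_0,\infty)$, and $Y<Y_0$.
\end{proof}

\end{document}
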